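\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Skein Equivalence of Finite Depth Is Not Transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that having matching resolving trees is not a transitive relation on oriented links, which answers a question of Przytycki. We also show that every depth of matching occurs. The proofs use linking numbers and double branched covers.
\end{abstract}

\maketitle

\section{Introduction}

All links are oriented and lie in $S^3$. For a crossing $c$ in a diagram of a link $L$, write $L^s$ for the link obtained by switching $c$, and $L^0$ for the link obtained by the oriented smoothing of $c$. The Conway, Jones and HOMFLYPT polynomials of $L$ are determined by their values on $L^s$ and $L^0$ together with the sign of $c$. Conway's skein equivalence \cite{con} records the coincidences forced by recursions of this kind; see also \cite{lm, pt}.

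\begin{definition}
Let $R$ be a relation on links. Crossings $c$ and $c'$ in diagrams of $L$ and $L'$ are \emph{matched for $R$} if they have the same sign, $L^s\,R\,L'^s$, and $L^0\,R\,L'^0$.

\emph{Skein equivalence}, written $\sim$, is the smallest equivalence relation on isotopy classes of links such that $L\sim L'$ whenever $L$ and $L'$ have crossings matched for $\sim$.
\end{definition}

In practice one proves that two links are skein equivalent by resolving them side by side until corresponding pieces are isotopic. Przytycki \cite[Section 3]{prz} formalized this as follows.

\begin{definition}
Write $L\approx_0L'$ if $L$ and $L'$ are isotopic. For $i\geq1$, write $L\approx_iL'$ if some diagrams of $L$ and $L'$ have crossings matched for $\approx_{i-1}$. Let $\approx_\infty$ be the smallest equivalence relation containing every $\approx_i$.
\end{definition}

Thus $L\approx_iL'$ means that the two links have matching resolving trees of depth $i$. The diagrams may be changed at will at every node of the trees. In his 1986 survey \cite{prz}, Przytycki asked:
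\begin{itemize}
\item[(a)] Are there skein equivalent links which are not $\approx_\infty$ equivalent?
\item[(b)] Are there links which are $\approx_\infty$ equivalent but are not $\approx_i$ equivalent for any finite $i$?
\end{itemize}
No invariant of skein equivalence, and in particular none of the three polynomials, can separate the links in an example for (b). One has to exclude all pairs of resolving trees, of all depths, for two links on which every such invariant agrees. I know of no earlier answer to this question. Our main theorem shows that the answer is yes.

\begin{theorem}\label{main}
There are links $L_A$, $L_B$, $L_C$, each with five components, such that $L_A\approx_{52}L_B$ and $L_B\approx_{52}L_C$, while $L_A\not\approx_iL_C$ for every $i$.
\end{theorem}

The links are explicit. Take the wheel in Figure \ref{wheel}, with hub $0$ and rim $1,2,3,4$, and give its edges the following weights.

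\medskip
\begin{center}
\begin{tabular}{c|rrrr|rrrr}
 & $01$ & $02$ & $03$ & $04$ & $12$ & $23$ & $34$ & $14$\\ \hline
$A$ & $-1$ & $2$ & $1$ & $-2$ & $10$ & $11$ & $13$ & $12$\\
$B$ & $1$ & $2$ & $-1$ & $-2$ & $10$ & $11$ & $13$ & $12$\\
$C$ & $1$ & $-2$ & $-1$ & $2$ & $10$ & $11$ & $13$ & $12$
\end{tabular}
\end{center}
\medskip

\noindent Each vertex becomes an unknotted circle, and an edge of weight $w$ becomes $w$ full twists between two circles.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.7]
\node[circle,draw,inner sep=2pt] (v0) at (0,0) {\small $0$};
\node[circle,draw,inner sep=2pt] (v1) at (-1.2,0) {\small $1$};
\node[circle,draw,inner sep=2pt] (v2) at (0,-1.2) {\small $2$};
\node[circle,draw,inner sep=2pt] (v3) at (1.2,0) {\small $3$};
\node[circle,draw,inner sep=2pt] (v4) at (0,1.2) {\small $4$};
\draw (v0)--node[above]{\scriptsize $1$}(v1);
\draw (v0)--node[right]{\scriptsize $2$}(v2);
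\draw (v0)--node[above]{\scriptsize $-1$}(v3);
\draw (v0)--node[left]{\scriptsize $-2$}(v4);
\draw (v1)--node[below left]{\scriptsize $10$}(v2);
\draw (v2)--node[below right]{\scriptsize $11$}(v3);
\draw (v3)--node[above right]{\scriptsize $13$}(v4);
\draw (v4)--node[above left]{\scriptsize $12$}(v1);
\end{tikzpicture}
\caption{The weighted plane graph $B$}
\label{wheel}
\end{figure}

We also show that the relations $\approx_i$ are all different, already for knots.

\begin{theorem}\label{depth}
For every $i\geq1$ there are knots $K$ and $K'$ with $K\approx_iK'$ and $K\not\approx_{i-1}K'$.
\end{theorem}

We do not settle question (a), and we do not know whether Theorem \ref{main} has an analogue for knots. Toward (a) we prove that all the distinctions disappear once a suitable split summand is added. Here $\sqcup$ denotes split union.

\begin{theorem}\label{stable}
If $L\sim L'$, then there are a link $X$ and an integer $i$ with $L\sqcup X\approx_iL'\sqcup X$.
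\end{theorem}

Because $L_A\sim L_C$, Theorems \ref{main} and \ref{stable} together show that a split summand cannot in general be cancelled from a finite depth equivalence.

\subsection{Plan of paper}
Section \ref{background} collects what we need about resolving trees, links built from plane graphs, and linking numbers. Section \ref{mainlemma} contains the main lemma, which shows that the linking numbers of $L_A$ and $L_C$ leave almost no choice of matched crossings. The three theorems are proved in Section \ref{proofs}.

\section{Background}\label{background}

\subsection{Resolving trees}
Each relation $\approx_i$ is symmetric. Also $\approx_i$ is contained in $\approx_{i+1}$. For $i=0$, use the same crossing of the same diagram on both sides, adding a kink if necessary. The general case follows by induction from the definition. We use this without further mention.

\begin{lemma}\label{union}
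If $L\approx_iL'$ and $J\approx_jJ'$, then $L\sqcup J\approx_{i+j}L'\sqcup J'$.
\end{lemma}

\begin{proof}
We induct on $i+j$, the case $i=j=0$ being clear. If $i>0$, take crossings of $L$ and $L'$ matched for $\approx_{i-1}$. By induction they are matched for $\approx_{i+j-1}$ as crossings of the split unions. If $i=0$ and $j>0$, do the same with $J$ and $J'$.
\end{proof}

\subsection{Links from plane graphs}
Let $G$ be a plane graph with integer weights on its edges. Loops and multiple edges are allowed. Replace each vertex by a small disk whose boundary is oriented counterclockwise. Along each edge push out a finger from each end until the two tips nearly meet. The tips are parallel arcs with opposite orientations. If the edge has weight $w$, twist these arcs together with $2|w|$ crossings, each having the sign of $w$. Call the resulting link $L(G)$. This is a weighted form of the construction used by Jaeger \cite{jae} to relate the Tutte and HOMFLYPT polynomials.

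We need four properties of this construction.
\begin{enumerate}
\item Deleting an edge of weight $0$, or a loop, does not change $L(G)$. For a loop, a circle running along the loop and through its vertex disk can be arranged to meet the diagram in two points. Rotating the inside of this circle through full turns removes the twists.
\item Two parallel edges bounding an empty bigon can be replaced by one edge carrying the sum of their weights, since their twists lie consecutively on the same two arcs.
\item Switching a crossing of sign $\varepsilon$ on an edge of weight $w$ changes that weight to $w-\varepsilon$. After a second Reidemeister move, crossings of both signs are available on any edge.
\item Smoothing a crossing on an edge $e$ that is not a loop gives $L(G/e)$, where $G/e$ is the plane contraction. Indeed the two arcs are oppositely oriented, so the smoothing caps off the twist region on both sides and its other crossings become kinks.
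\end{enumerate}

Write $\|G\|$ for the sum of the absolute values of the weights.

\begin{lemma}\label{embedding}
If two weighted plane graphs $G$ and $G'$ are isomorphic as abstract weighted graphs, then $L(G)\approx_{\|G\|}L(G')$.
\end{lemma}

\begin{proof}
We induct on $\|G\|$. By (1) we may delete all loops and all edges of weight $0$. If no edge remains, both links are unlinks with the same number of components. Otherwise take an edge of weight $w$, its image in $G'$, and on each a crossing with the sign of $w$. By (3) and (4), switching these crossings and smoothing them both produce pairs of abstractly isomorphic plane graphs, with a smaller value of $\|\cdot\|$. By induction the crossings are matched for $\approx_{\|G\|-1}$.
\end{proof}

The next lemma is a weighted version of a familiar way to produce graphs with the same Tutte polynomial, namely to find edges with isomorphic deletions and isomorphic contractions; compare \cite{tut}.

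\begin{lemma}\label{slide}
Let $e$ and $e'$ be edges of $G$ and $G'$ that are not loops, and let $d\geq0$. Suppose that lowering the weights of $e$ and $e'$ by $d$ gives the same weighted plane graph, and that $L(G/e)\approx_NL(G'/e')$. Then $L(G)\approx_{N+d}L(G')$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. For $d>0$ take a positive crossing on each of $e$ and $e'$. The contractions do not depend on the weights of $e$ and $e'$. So by (3), (4) and induction on $d$, the two crossings are matched for $\approx_{N+d-1}$.
\end{proof}

\subsection{Linking numbers}
The \emph{linking graph} $\Lambda(L)$ is the complete graph on the components of $L$, with each edge weighted by the linking number of its two ends. For a weighted complete graph $\Lambda$, let $M(\Lambda)$ be the multiset of its weights, zeros included. Let $\Lambda/e$ be the weighted complete graph obtained by identifying the ends of $e$, discarding $e$, and adding the weights of edges that become parallel.

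Switching a crossing of a component with itself does not change $\Lambda(L)$. A crossing of sign $\varepsilon$ between different components lies over an edge $e$ of $\Lambda(L)$. Switching it lowers the weight of $e$ by $\varepsilon$, and $\Lambda(L^0)=\Lambda(L)/e$.

The use of linking numbers as skein invariants is classical; see \cite{prz}. We need the following form of it.

\begin{lemma}\label{linking}
If $L\approx_kL'$, then $L$ and $L'$ have the same number of components and $M(\Lambda(L))=M(\Lambda(L'))$. Moreover, if $k\geq1$ and $c,c'$ are crossings of $L,L'$ matched for $\approx_{k-1}$, then one of the following holds.
\begin{itemize}
\item[(i)] Each of $c$ and $c'$ is a crossing of a component with itself.
\item[(ii)] They lie over edges $e$ and $e'$ of equal weight, and
$$M(\Lambda(L)/e)=M(\Lambda(L')/e').$$
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. Let $\varepsilon$ be the common sign of $c$ and $c'$. Switching preserves the number of components, so $L$ and $L'$ have equally many. Smoothing raises this number at a crossing of a component with itself and lowers it otherwise. Since $L^0$ and $L'^0$ also have equally many components, $c$ and $c'$ are of the same kind. In case (i), the equality of multisets is inherited from $L^s$ and $L'^s$.

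Otherwise let $c,c'$ lie over edges $e,e'$ of weights $w,w'$. The equality displayed in (ii) is the inductive hypothesis for $L^0$ and $L'^0$. Write $\lk$ for the sum of all the weights. Then
$$w=\lk(L^s)+\varepsilon-\lk(L^0)=\lk(L'^s)+\varepsilon-\lk(L'^0)=w'.$$
Finally, $M(\Lambda(L))$ and $M(\Lambda(L'))$ both arise from the multiset $M(\Lambda(L^s))=M(\Lambda(L'^s))$ by replacing one entry $w-\varepsilon$ with $w$.
\end{proof}

\section{The Main Lemma}\label{mainlemma}

For $\sigma=\pm1$ and integers $t,u$, let $\Lambda_\sigma(t,u)$ be the weighted complete graph on $\{0,1,2,3,4\}$ in which
\begin{itemize}
\item the \emph{spokes} $01,02,03,04$ have weights $-\sigma,\ 2\sigma,\ \sigma,\ -2\sigma$;
\item the \emph{rim edges} $12,23,34,14$ have weights $10,11,13,12$;
\item the \emph{chords} $13$ and $24$ have weights $t$ and $u$.
\end{itemize}
The linking graphs of $L(A)$ and $L(C)$ are $\Lambda_+(0,0)$ and $\Lambda_-(0,0)$. We must allow arbitrary $t$ and $u$, because linking numbers do not rule out matched crossings over the chords, and switching these changes $t$ and $u$. The main lemma says that this is the only freedom.

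\begin{lemma}\label{trap}
Let $e$ be an edge of $\Lambda_+(t,u)$ and $e'$ an edge of $\Lambda_-(t,u)$. Suppose that they have the same weight and that
$$M(\Lambda_+(t,u)/e)=M(\Lambda_-(t,u)/e').$$
Then $e=e'=13$ or $e=e'=24$.
\end{lemma}

\begin{proof}
The ten contractions of $\Lambda_\sigma(t,u)$ are as follows.

\medskip
\begin{center}
\begin{tabular}{c|c|l}
edge & weight & weights after contraction\\ \hline
$01$ & $-\sigma$ & $10+2\sigma,\ \ 12-2\sigma,\ \ 11,\ \ 13,\ \ t+\sigma,\ \ u$\\
$03$ & $\sigma$ & $11+2\sigma,\ \ 13-2\sigma,\ \ 10,\ \ 12,\ \ t-\sigma,\ \ u$\\
$02$ & $2\sigma$ & $10-\sigma,\ \ 11+\sigma,\ \ 12,\ \ 13,\ \ t,\ \ u-2\sigma$\\
$04$ & $-2\sigma$ & $12-\sigma,\ \ 13+\sigma,\ \ 10,\ \ 11,\ \ t,\ \ u+2\sigma$\\ \hline
$12$ & $10$ & $\sigma,\ \ \sigma,\ \ -2\sigma,\ \ 13,\ \ t+11,\ \ u+12$\\
$23$ & $11$ & $3\sigma,\ \ -\sigma,\ \ -2\sigma,\ \ 12,\ \ t+10,\ \ u+13$\\
$34$ & $13$ & $-\sigma,\ \ -\sigma,\ \ 2\sigma,\ \ 10,\ \ t+12,\ \ u+11$\\
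$14$ & $12$ & $-3\sigma,\ \ 2\sigma,\ \ \sigma,\ \ 11,\ \ t+13,\ \ u+10$\\ \hline
$13$ & $t$ & $0,\ \ 2,\ \ -2,\ \ 21,\ \ 25,\ \ u$\\
$24$ & $u$ & $0,\ \ 1,\ \ -1,\ \ 22,\ \ 24,\ \ t$
\end{tabular}
\end{center}
\medskip

Suppose first that neither edge is a chord. The eight weights of the spokes and rim edges are distinct, so $e$ determines $e'$. If $e$ is a rim edge, then $e'=e$. The last three entries of its row do not depend on $\sigma$ and may be cancelled. The first three form a multiset which changes when $\sigma$ is negated, so this case is impossible.

If $e$ is a spoke, then $e'$ is the opposite spoke. The entries involving $t$ and $u$ agree on the two sides, and cancelling them leaves the following multisets.

\medskip
\begin{center}
\begin{tabular}{cc|cc}
$e$ & $e'$ & from $\Lambda_+$ & from $\Lambda_-$\\ \hline
$01$ & $03$ & $10,11,12,13$ & $9,10,12,15$\\
$03$ & $01$ & $10,11,12,13$ & $8,11,13,14$\\
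$02$ & $04$ & $9,12,12,13$ & $10,11,12,13$\\
$04$ & $02$ & $10,11,11,14$ & $10,11,12,13$
\end{tabular}
\end{center}
\medskip

\noindent They differ in every row, so this case is impossible too.

Next suppose that one of the two edges is the chord $13$ and the other, $f$, is not a chord. Then $t$ is the weight of $f$, and the row of $f$ must contain $0$, $21$ and $25$. Exactly one entry of that row involves $u$. If $f$ is a spoke, then $|t|\leq2$ and the other five entries are less than $20$. The entry involving $u$ would have to equal both $21$ and $25$. If $f$ is a rim edge, then $10\leq t\leq13$, so the other five entries are nonzero and only one of them is at least $20$. The entry involving $u$ would have to equal $0$ and also one of $21,25$. Both alternatives are absurd. The same argument applies to the chord $24$, with $t$ and $u$ exchanged and with $22,24$ in place of $21,25$.

Finally, if the two edges are different chords, then $t=u$. Cancelling this entry leaves $\{0,2,-2,21,25\}$ and $\{0,1,-1,22,24\}$, which differ.
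\end{proof}

\section{Proofs of the Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L_A=L(A)$, $L_B=L(B)$ and $L_C=L(C)$. We first construct the two equivalences.

Lowering the weight of $01$ in $B$ by $2$, or the weight of $03$ in $A$ by $2$, gives the same wheel, with spoke weights $-1,2,-1,-2$. Contracting a spoke creates two empty bigons, which we merge using (2). Write $m$ for the contracted vertex. Each of $B/01$ and $A/03$ then consists of three paths joining two vertices, and the weights along the paths are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & direct & through $2$ & through $4$\\ \hline
$B/01$, from $m$ to $3$ & $-1$ & $(12,11)$ & $(10,13)$\\
$A/03$, from $1$ to $m$ & $-1$ & $(10,13)$ & $(12,11)$
\end{tabular}
\end{center}
These weighted graphs are abstractly isomorphic, with $\|\cdot\|=47$. Lemmas \ref{embedding} and \ref{slide} give $L_A\approx_{49}L_B$.

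Likewise, lowering $02$ in $B$ by $4$, or $04$ in $C$ by $4$, gives the wheel with spoke weights $1,-2,-1,-2$. The contractions are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & direct & through $1$ & through $3$\\ \hline
$B/02$, from $m$ to $4$ & $-2$ & $(11,12)$ & $(10,13)$\\
$C/04$, from $2$ to $m$ & $-2$ & $(10,13)$ & $(11,12)$
\end{tabular}
\end{center}
These are abstractly isomorphic, with $\|\cdot\|=48$. Hence $L_B\approx_{52}L_C$.

It remains to show that $L_A\not\approx_iL_C$ for all $i$. We prove the stronger claim that no link with linking graph $\Lambda_+(t,u)$ is $\approx_i$ equivalent to a link with linking graph $\Lambda_-(t,u)$, for any $t$, $u$ and $i$. Suppose otherwise, and choose $t$, $u$ and such links $L\approx_iL'$ with $i$ as small as possible.

If $i=0$, the two linking graphs are isomorphic. An isomorphism takes the spoke $01$ to an edge with the same weight and an isomorphic contraction, which contradicts Lemma \ref{trap}.

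If $i>0$, take crossings of sign $\varepsilon$ matched for $\approx_{i-1}$, and apply Lemma \ref{linking}. In case (i), the links $L^s$ and $L'^s$ still have linking graphs $\Lambda_+(t,u)$ and $\Lambda_-(t,u)$. In case (ii), Lemma \ref{trap} shows that the two crossings lie over the same chord. The linking graphs of $L^s$ and $L'^s$ are then $\Lambda_\pm(t-\varepsilon,u)$ or $\Lambda_\pm(t,u-\varepsilon)$. In every case $L^s\approx_{i-1}L'^s$ contradicts the minimality of $i$.
\end{proof}

For Theorem \ref{depth}, let $r(L)$ be the dimension of the first homology, with coefficients in $\mathbb F_5$, of the double cover of $S^3$ branched over $L$. The following is a variant of Wendt's bound for the unknotting number \cite{wen}.

\begin{lemma}\label{rank}
If $L\approx_kL'$, then $|r(L)-r(L')|\leq k$.
\end{lemma}

\begin{proof}
Fix a crossing of $L$. Let $Y$ be the double branched cover of the complement of a small ball around it. Then $\partial Y$ is a torus, and the double branched covers of $L$, $L^s$ and $L^0$ are Dehn fillings of $Y$ \cite{mon}. The three slopes have pairwise distances $2,1,1$, so they span three different lines in $H_1(\partial Y;\mathbb F_5)$.

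By duality, the kernel of $H_1(\partial Y;\mathbb F_5)\to H_1(Y;\mathbb F_5)$ is a line. Put $b=\dim H_1(Y;\mathbb F_5)$. The first homology of a filling has dimension $b$ if its slope lies in this kernel, and dimension $b-1$ otherwise. At most one of the three slopes lies in the kernel. Therefore
$$0\ \leq\ r(L)-\min\{r(L^s),r(L^0)\}\ \leq\ 1 .$$
For crossings matched for $\approx_{k-1}$, the two minima differ by at most $k-1$ by induction. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
We use Kanenobu's knots $K_{p,q}$ \cite{kan}. They have two twist regions, containing $p$ and $q$ full twists, and the following properties.
\begin{itemize}
\item Lowering $p$ by one and lowering $q$ by one are achieved by switching crossings of the same sign.
\item Smoothing a crossing in either region gives the two-component unlink.
\item The Alexander module of $K_{p,q}$ is presented by
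$$\begin{pmatrix} x^2-3x+1 & (p-q)x\\ 0 & x^2-3x+1\end{pmatrix}.$$
\end{itemize}
Setting $x=-1$ and reducing modulo $5$ gives $r(K_{0,0})=2$ and $r(K_{1,-1})=1$. Let $K^{(i)}$ be the connected sum of $i$ copies of $K_{0,0}$, and let $K'^{(i)}$ be the connected sum of $i$ copies of $K_{1,-1}$. Then $r(K^{(i)})=2i$ and $r(K'^{(i)})=i$. By Lemma \ref{rank}, $K^{(i)}\not\approx_{i-1}K'^{(i)}$.

We now show by induction on $i$ that $X\#K^{(i)}\approx_iX\#K'^{(i)}$ for every link $X$, where the sums are taken along a fixed component of $X$. This is clear for $i=0$. For $i>0$, choose a crossing that lowers $q$ in one summand $K_{0,0}$, and a crossing that lowers $p$ in one summand $K_{1,-1}$. They have the same sign. Switching them gives
$$(X\#K_{0,-1})\#K^{(i-1)}\quad\text{and}\quad(X\#K_{0,-1})\#K'^{(i-1)}.$$
Smoothing them gives
$$(X\sqcup U)\#K^{(i-1)}\quad\text{and}\quad(X\sqcup U)\#K'^{(i-1)},$$
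where $U$ is the unknot. By induction the crossings are matched for $\approx_{i-1}$. Taking $X=U$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Write $L\simeq L'$ if $L\sqcup X\approx_iL'\sqcup X$ for some link $X$ and some $i$. This relation is reflexive and symmetric.

To see that it is transitive, suppose that $L\sqcup X\approx_iL'\sqcup X$ and $L'\sqcup Y\approx_jL''\sqcup Y$. Lemma \ref{union} gives
$$L\sqcup(X\sqcup L'\sqcup Y)\ \approx_{i+j}\ L''\sqcup(X\sqcup L'\sqcup Y),$$
so $L\simeq L''$.

Now suppose that $L$ and $L'$ have crossings matched for $\simeq$. Say $L^s\sqcup X\approx_iL'^s\sqcup X$ and $L^0\sqcup Y\approx_jL'^0\sqcup Y$. By Lemma \ref{union}, the same crossings of $L\sqcup X\sqcup Y$ and $L'\sqcup X\sqcup Y$ are matched for $\approx_{\max(i,j)}$. Hence $L\simeq L'$.

Skein equivalence is the smallest equivalence relation with this last property, so it is contained in $\simeq$.
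\end{proof}

\end{document}
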